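\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\EZ}{\mathbb{E}_{0}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\concat}{\mathord{^{\frown}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{A short proof of the non-smoothness of Lascar strong types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaplan, Miller and Simon that a
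Lascar strong type of infinite diameter makes Lascar equivalence non-smooth,
and of their version of it for uncountable languages. The tools are a minimal
closed invariant set of global types and the Baire category theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two tuples in a monster model $\C$ of a complete theory $T$ have the same
\emph{Lascar strong type} ($\equiv_{L}$) if no bounded invariant equivalence
relation separates them. They have the same \emph{KP strong type}
($\equiv_{KP}$) if no bounded type-definable one does. Each Lascar strong
type carries a natural metric, the Lascar distance, and Newelski showed that
this metric governs the difference between the two relations.

\begin{fact}[\cite{New03}]\label{fact:Newelski}
A Lascar strong type is type-definable exactly when its diameter is finite.
A KP strong type that contains more than one Lascar strong type contains at
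least $2^{\aleph_{0}}$ of them.
\end{fact}

When $T$ is countable, $\equiv_{L}$ induces a Borel equivalence relation on
the space of types over a countable model, so one can ask for its Borel
cardinality. This was suggested in \cite{CLPZ01} and made precise by
Krupi\'nski, Pillay and Solecki \cite{KPS13}, who conjectured that
$\equiv_{L}$ is non-smooth on every KP strong type on which it is non-trivial.
Kaplan, Miller and Simon \cite{KMS14} proved the conjecture.

\begin{mainA}[Simplified version]
In a countable theory, if $\equiv_{L}$ and $\equiv_{KP}$ differ on tuples of
some countable length, then $\equiv_{L}$ is non-smooth on tuples of that
length.
\end{mainA}

The purpose of this paper is to give a simpler proof of the full form of this
theorem, and of its companion for arbitrary languages, Main Theorem B. Both
are stated in Subsection \ref{sub:results}. Fact \ref{fact:Newelski} is not
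used.

Two approaches were previously available. The proof in \cite{KMS14} develops
a calculus of ``proper'' types, a strengthening of the weakly generic types of
\cite{NP06}. It uses this calculus to build a model, a type and a sequence of
automorphisms by a simultaneous recursion, and then embeds $\EZ$. For
uncountable theories the recursion also has to produce a countable sublanguage
and a strategy in a game. Related methods were used in \cite{KM14,KR16} to
treat other $F_{\sigma}$ relations. The second approach, due to Krupi\'nski,
Pillay and Rzepecki \cite{KPR18} and developed further in \cite{KR20,Rze18},
presents spaces of strong types as quotients of compact groups, which are
constructed from Ellis groups and their $\tau$-topology. That theory applies
to relations which need not be $F_{\sigma}$, and we do not attempt to recover
it.

Here is our argument. The group $G$ of Lascar strong automorphisms acts on the
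compact space of global types, and Zorn's lemma provides a minimal closed
invariant set $Z$. As $G$ is normal in $\Aut(\C)$, we can move $Z$ by an
automorphism so that it meets a prescribed Lascar class $C$ of infinite
diameter. Finitely many translates of any non-empty open subset of $Z$ cover
$Z$, so no such subset has finite diameter. Hence every Lascar class is meager
in $Z$. But a Borel $G$-invariant function is constant on a comeager subset of
$Z$, so it cannot separate the classes. The space $Z$ need not be metrizable,
and this does no harm. In particular, the proof of Main Theorem A involves no
construction of a type or a model, no embedding of $\EZ$ and no Ellis group.

Several ingredients come from earlier work. Minimal flows and almost periodic
types were brought into this subject by Newelski \cite{New09}, who related them
to weakly generic types. The action of $\Aut(\C)$ on global types is central to
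\cite{KPR18}. The device of choosing a minimal closed set and then moving it by
an automorphism also appears there, in a preliminary observation on closures of
points in the logic topology. Baire category is combined with coverings by
finitely many translates in the proofs of Newelski's theorem by Pel\'aez
\cite{Pel08} and Zambella \cite{Zam16}. The lemmas of Section \ref{sec:dst} are
classical or adapted from \cite{KMS14}. What we add is Proposition
\ref{prop:key}, which replaces the theory of proper types, and the observation
that the category argument can be run directly on $Z$.

\subsubsection*{Organization of the paper}

The rest of this section fixes notation and states the results. Section
\ref{sec:dst} contains two topological lemmas, of which only the first is
needed for Main Theorem A. That theorem is proved in Section
\ref{sec:countable}, and Main Theorem B in Section \ref{sec:general}.

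\subsection{Model-theoretic preliminaries}

Let $T$ be a complete theory with infinite models, and let $\C\models T$ be
$\kappa$-saturated and strongly $\kappa$-homogeneous, where
$\kappa>2^{|T|}$. \emph{Small} means of size less than $\kappa$, and a
\emph{model} is a small elementary substructure of $\C$. Fix a small ordinal
$\alpha$. We use one-sorted notation, but the number of sorts plays no role.

We write $S_{\alpha}(A)$ for the Stone space of complete $\alpha$-types over
$A$, and $[\theta]$ for the clopen set given by a formula $\theta$. The elements
of $S_{\alpha}(\C)$ are the \emph{global} types. The group $\Aut(\C)$ acts on
$S_{\alpha}(\C)$ by homeomorphisms, through its action on parameters.

\begin{defn}
Join two distinct tuples in $\C^{\alpha}$ by an edge if they occur in a common
infinite indiscernible sequence. The \emph{Lascar distance} $d$ is the path
metric of this graph, with values in $\omega\cup\{\infty\}$. We have
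$b\equiv_{L}c$ if and only if $d(b,c)<\infty$, and we write $[b]_{L}$ for the
class of $b$. The group $G=\Autf(\C)$ of \emph{Lascar strong automorphisms} is
generated by the pointwise stabilizers of models.
\end{defn}

All diameters refer to $d$. The proofs of the two main theorems use only the
following basic properties of $d$ and $G$.

\begin{fact}[see {\cite[Section 1]{CLPZ01}}]\label{fact:basic}
\leavevmode
\begin{enumerate}
\item Automorphisms of $\C$ are isometries of $d$, and for each $n<\omega$ the
set $\{(b,c): d(b,c)\le n\}$ is type-definable over $\emptyset$.
\item If $b$ and $c$ have the same type over a model, then $d(b,c)\le2$.
\item $G$ is normal in $\Aut(\C)$, and its orbits on $\C^{\alpha}$ are the
$\equiv_{L}$-classes.
\end{enumerate}
\end{fact}

One more standard fact is needed to pass from diameters to KP strong types in
Corollary \ref{cor:KP}.

\begin{fact}[{\cite[Lemma 4.18]{LP01}}]\label{fact:KP}
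On the set of realizations of a complete type over $\emptyset$, the restriction
of $\equiv_{KP}$ is the finest bounded $\emptyset$-type-definable equivalence
relation.
\end{fact}

\subsection{Preliminaries on Borel equivalence relations and Choquet spaces}

An equivalence relation $E$ on a Polish space $X$ is \emph{smooth} if there is
a Borel map $f\colon X\to2^{\omega}$ whose non-empty fibers are the
$E$-classes. The relation $\EZ$ is eventual equality on $2^{\omega}$. Recall
that the Baire category theorem holds in every compact Hausdorff space, and
that Borel sets have the Baire property in every topological space
\cite[Section 8]{Kec95}.

The \emph{strong Choquet game} on a non-empty space $X$ has $\omega$ rounds. In
each round, player A names an open set $O$, contained in the previous move of B
if there is one, together with a point of $O$. Player B answers with an open
neighborhood of that point contained in $O$. If B has a strategy which ensures
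that B's moves have a common point, then $X$ is \emph{strong Choquet}.

\subsection{Context}\label{sub:context}

Let $M$ be a model. For $Y\subseteq\C^{\alpha}$ put
$Y_{M}=\{\tp(b/M): b\in Y\}$. For $r,r'\in S_{\alpha}(M)$ put
\[
d_{M}(r,r')=\min\{d(b,c): b\models r,\ c\models r'\},
\]
and write $r\equiv_{L}^{M}r'$ if this is finite. By Fact \ref{fact:basic}(2),
this holds if and only if every realization of $r$ is Lascar equivalent to every
realization of $r'$. The sets $\{(r,r'): d_{M}(r,r')\le n\}$ are closed, since
by Fact \ref{fact:basic}(1) they are continuous images of closed subsets of
$S_{\alpha\cdot2}(M)$. Thus $\equiv_{L}^{M}$ is an $F_{\sigma}$ equivalence
relation.

Following \cite{KMS14}, call $Y$ \emph{pseudo $G_{\delta}$} if its complement
is a countable union of sets that are type-definable over small sets. Call $Y$
\emph{pseudo strong Choquet} if $Y_{M}$ is strong Choquet for every model $M$.

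If $Y$ is a pseudo $G_{\delta}$ union of $\equiv_{L}$-classes, then $Y_{M}$ is
$G_{\delta}$. Indeed, its complement is $(\C^{\alpha}\setminus Y)_{M}$ by Fact
\ref{fact:basic}(2), and $D_{M}$ is closed for every type-definable $D$ by
compactness. So when $T$, $\alpha$ and $M$ are countable, $Y_{M}$ is Polish,
and smoothness of $\equiv_{L}$ on $Y$ means smoothness of $\equiv_{L}^{M}$ on
$Y_{M}$. Our proof applies to every countable $M$, so we need not know in
advance that the choice of $M$ is irrelevant.

\subsection{Results}\label{sub:results}

The two theorems below are Main Theorem A and Theorem 5.1 (the full form of
Main Theorem B) of \cite{KMS14}.

\begin{mainA}
Let $T$ and $\alpha$ be countable, and let $Y\subseteq\C^{\alpha}$ be a pseudo
$G_{\delta}$ union of $\equiv_{L}$-classes, at least one of which has infinite
diameter. Then $\equiv_{L}^{M}$ is non-smooth on $Y_{M}$ for every countable
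model $M$.
\end{mainA}

This gives the conjecture of \cite{KPS13} and the simplified version above.

\begin{cor}\label{cor:KP}
Let $T$ and $\alpha$ be countable, and let $K\subseteq\C^{\alpha}$ be a KP
strong type which is not a single Lascar strong type. Then $\equiv_{L}$ is
non-smooth on $K$ and on $\C^{\alpha}$.
\end{cor}

\begin{proof}
Take $a\in K$. If $[a]_{L}$ had diameter $n<\omega$, so would all its
conjugates, and the condition $d\le n$ would define $\equiv_{L}$ on the
realizations of $\tp(a)$. Fact \ref{fact:KP} would then give $K=[a]_{L}$. So
$[a]_{L}$ has infinite diameter. Being type-definable over $a$, the set $K$ is a
countable intersection of definable sets. Hence Main Theorem A applies to $Y=K$,
and also to $Y=\C^{\alpha}$.
\end{proof}

\begin{mainB}
Let $T$ and $\alpha$ be arbitrary, and let $Y\subseteq\C^{\alpha}$ be a pseudo
strong Choquet union of $\equiv_{L}$-classes, at least one of which has
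infinite diameter. Then there are a model $M$ of size $|T|+|\alpha|$ and
non-empty closed $G_{\delta}$ subsets $\Phi(y)$ of $Y_{M}$, for
$y\in2^{\omega}$, with the following properties.
\begin{enumerate}
\item If $(y,z)\in\EZ$, then $\Phi(y)=\gamma\Phi(z)$ for some $\gamma\in G$
with $\gamma M=M$.
\item If $(y,z)\notin\EZ$, then no element of $\Phi(y)$ is
$\equiv_{L}^{M}$-equivalent to an element of $\Phi(z)$.
\end{enumerate}
Consequently, $Y$ contains at least $2^{\aleph_{0}}$ Lascar strong types.
\end{mainB}

\section{Descriptive set theoretic lemmas}\label{sec:dst}

\subsection{Compact spaces}

Suppose that a group $H$ acts by homeomorphisms on a compact Hausdorff space. A
subset is \emph{$H$-minimal} if it is minimal among the non-empty closed
$H$-invariant sets. By Zorn's lemma and compactness, every non-empty closed
invariant set contains an $H$-minimal one. The following lemma is classical;
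its second part is a form of the topological zero-one law
\cite[Theorem 8.46]{Kec95}.

\begin{lem}\label{lem:minimal}
Let $Z$ be $H$-minimal.
\begin{enumerate}
\item If $U$ is a non-empty open subset of $Z$, then finitely many translates
of $U$ cover $Z$.
\item If $Z'$ is a non-empty invariant $G_{\delta}$ subset of $Z$, and
$f\colon Z'\to2^{\omega}$ is Borel and constant on orbits, then $f$ is constant
on a comeager subset of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $Z\setminus HU$ is closed, invariant and different from $Z$, so it
is empty. Now use compactness.

(2) By minimality $Z'$ is dense, and hence comeager. For each $i<\omega$, the
value of the $i$th coordinate of $f$ splits $Z'$ into two invariant Borel sets.
One of them, say $B_{i}$, is non-meager, and is therefore comeager in some
non-empty open set $U$. By invariance it is comeager in each translate of $U$,
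so by (1) it is comeager in $Z$. Finally, $f$ is constant on $\bigcap_{i}B_{i}$.
\end{proof}

\subsection{Choquet spaces}

The next lemma is needed only for Main Theorem B. It is the usual
Glimm--Effros construction (compare \cite[Theorem 3.4.5]{BK96}), with a winning
strategy in place of a complete metric, as in \cite[Section 2]{KMS14}.

\begin{lem}\label{lem:tree}
Let a group $\Gamma$ act by homeomorphisms on a strong Choquet space $X$ with a
basis of clopen sets. Let $R_{0}\subseteq R_{1}\subseteq\cdots$ be closed
symmetric subsets of $X^{2}$. Suppose that $x\in X$ has the following property.
\begin{itemize}
\item[$(*)$] For every neighborhood $U$ of $x$, every finite
$F\subseteq\Gamma$ and every $n<\omega$, there is $\gamma\in\Gamma$ such that
$\gamma x\in U$ and $(\delta x,\delta'\gamma x)\notin R_{n}$ for all
$\delta,\delta'\in F$.
\end{itemize}
Then there are non-empty closed $G_{\delta}$ sets $\Phi(y)\subseteq X$, for
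$y\in2^{\omega}$, such that $\Phi(y)$ is a $\Gamma$-translate of $\Phi(z)$ when
$(y,z)\in\EZ$, and $\Phi(y)\times\Phi(z)$ is disjoint from $\bigcup_{n}R_{n}$
otherwise.
\end{lem}

\begin{proof}
Fix a winning strategy for B. We choose elements $\gamma_{n}\in\Gamma$, clopen
neighborhoods $U_{n}$ of $x$, and open sets $V_{s}$ for $s\in2^{<\omega}$,
starting from $U_{0}=V_{\emptyset}=X$. For $s\in2^{n}$ write
$\gamma_{s}=\gamma_{0}^{s(0)}\cdots\gamma_{n-1}^{s(n-1)}$. Along each branch
$y\in2^{\omega}$, the sets $V_{y\res1},V_{y\res2},\dots$ will be the moves of B
in a run that follows the strategy. We also require, for all $s,t\in2^{n}$:
\begin{enumerate}
\item[(a)] $\gamma_{s}U_{n}\subseteq V_{s}$;
\item[(b)] $V_{s\concat0}\cup V_{s\concat1}\subseteq\gamma_{s}U_{n}$;
\item[(c)] $V_{s\concat0}\times V_{t\concat1}$ is disjoint from $R_{n}$.
\end{enumerate}

Suppose that $U_{n}$, and $\gamma_{s},V_{s}$ for $s\in2^{n}$, are given and
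satisfy (a). Apply $(*)$ to $U_{n}$, $\{\gamma_{s}: s\in2^{n}\}$ and $n$ to
obtain $\gamma_{n}$. Since $R_{n}$ is closed, $x$ has an open neighborhood $W$
such that $W\cup\gamma_{n}W\subseteq U_{n}$ and
$\gamma_{s}W\times\gamma_{t}\gamma_{n}W$ is disjoint from $R_{n}$ for all
$s,t\in2^{n}$. For each $u=s\concat i\in2^{n+1}$ we have
$\gamma_{u}W\subseteq\gamma_{s}U_{n}\subseteq V_{s}$. So A may continue the run
along $s$ with the set $\gamma_{u}W$ and the point $\gamma_{u}x$. Let $V_{u}$ be
the answer of B. Then (b) and (c) hold. Any clopen $U_{n+1}$ with
$x\in U_{n+1}\subseteq\bigcap_{u\in2^{n+1}}\gamma_{u}^{-1}V_{u}$ satisfies (a)
at the next level.

By (a) and (b), we can define
\[
\Phi(y)=\bigcap_{n}V_{y\res n}=\bigcap_{n}\gamma_{y\res n}U_{n},
\]
and both intersections are decreasing. The first shows that
$\Phi(y)\neq\emptyset$, and the second that $\Phi(y)$ is closed and
$G_{\delta}$. If $y$ and $z$ agree from $k$ on, then
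$\gamma=\gamma_{y\res k}\gamma_{z\res k}^{-1}$ satisfies
$\gamma\gamma_{z\res n}=\gamma_{y\res n}$ for all $n\ge k$, so
$\gamma\Phi(z)=\Phi(y)$. If $y(n)\neq z(n)$, then $\Phi(y)\times\Phi(z)$ is
disjoint from $R_{n}$, by (c) and symmetry. When $(y,z)\notin\EZ$, this happens
for arbitrarily large $n$.
\end{proof}

\section{The countable case}\label{sec:countable}

Countability is not assumed until Theorem \ref{thm:A}. We first observe that a
global type has a position in $\C^{\alpha}$ that is well defined up to a
bounded error.

\begin{defn}
An \emph{anchor} of $q\in S_{\alpha}(\C)$ is a tuple in $\C^{\alpha}$ that
realizes $q\res N$ for some model $N$.
\end{defn}

\begin{lem}\label{lem:anchor}
Let $b$ be an anchor of $q$, and let $\sigma\in\Aut(\C)$. Then $\sigma b$ is an
anchor of $\sigma q$, and every anchor of $\sigma q$ is within distance $4$ of
$\sigma b$.
\end{lem}

\begin{proof}
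If $b\models q\res N$, then $\sigma b\models(\sigma q)\res\sigma N$. Suppose that
$c\models(\sigma q)\res N'$ for a model $N'$, and let $e$ realize
$(\sigma q)\res(\sigma N\cup N')$. Then $d(\sigma b,e)\le2$ and $d(e,c)\le2$ by
Fact \ref{fact:basic}(2).
\end{proof}

Both main theorems rest on the next proposition.

\begin{prop}\label{prop:key}
Suppose that $a\in\C^{\alpha}$ and $[a]_{L}$ has infinite diameter. Then there
are a $G$-minimal set $Z\subseteq S_{\alpha}(\C)$ and a type $p\in Z$ of which
$a$ is an anchor. For every non-empty open subset $U$ of $Z$, the set
\[
A_{U}=\{ga: g\in G,\ gp\in U\}
\]
has infinite diameter.
\end{prop}

\begin{proof}
The global extensions of $\tp(a)$ form a non-empty closed $G$-invariant set, so
there is a $G$-minimal set $Z_{0}$ consisting of such extensions. Take
$p_{0}\in Z_{0}$ and an anchor $a_{0}$ of $p_{0}$. As $\tp(a_{0})=\tp(a)$, some
$\tau\in\Aut(\C)$ sends $a_{0}$ to $a$. Put $Z=\tau Z_{0}$ and $p=\tau p_{0}$.
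Since $\tau$ normalizes $G$, it permutes the closed $G$-invariant sets, so $Z$
is $G$-minimal. By Lemma \ref{lem:anchor}, $a$ is an anchor of $p$.

Given $U$, use Lemma \ref{lem:minimal}(1) to write
$Z=h_{1}U\cup\dots\cup h_{k}U$ with $h_{i}\in G$. For each $g\in G$ there is an
$i$ such that $h_{i}^{-1}gp\in U$, and then $ga\in h_{i}A_{U}$. Therefore
\[
[a]_{L}=Ga=h_{1}A_{U}\cup\dots\cup h_{k}A_{U}.
\]
The sets on the right are isometric to $A_{U}$, and any two of their points are
at finite distance. If $A_{U}$ had finite diameter, then so would $[a]_{L}$.
\end{proof}

\begin{cor}\label{cor:meager}
Let $a$, $Z$ and $p$ be as in Proposition \ref{prop:key}. Let $M$ be any model,
and let $\pi\colon Z\to S_{\alpha}(M)$ be the restriction map. Then the preimage
under $\pi$ of each $\equiv_{L}^{M}$-class is $G$-invariant and meager in $Z$.
\end{cor}

\begin{proof}
Let $q\in Z$ and $g\in G$, and take $b\models\pi(q)$ and $c\models\pi(gq)$. By
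Lemma \ref{lem:anchor}, $c\equiv_{L}gb\equiv_{L}b$. This proves invariance.

The preimage of the class of $r\in S_{\alpha}(M)$ is the union of the closed sets
\[
F_{n}=\{q\in Z: d_{M}(\pi(q),r)\le n\}.
\]
Fix a realization $e$ of $r$. Suppose that $g\in G$ and $gp\in F_{n}$, and choose
$c\models\pi(gp)$ and $e'\models r$ with $d(c,e')\le n$. Then
\[
d(ga,e)\le d(ga,c)+d(c,e')+d(e',e)\le4+n+2.
\]
So if $F_{n}$ contained a non-empty open set $U$, then $A_{U}$ would have finite
diameter. By Proposition \ref{prop:key}, each $F_{n}$ is nowhere dense.
\end{proof}

\begin{thm}\label{thm:A}
Main Theorem A is true.
\end{thm}

\begin{proof}
Choose $a\in Y$ whose class has infinite diameter, let $M$ be a countable model,
and take $Z$, $p$ and $\pi$ as above. The set $Z'=\pi^{-1}(Y_{M})$ is
$G_{\delta}$ by Subsection \ref{sub:context}, and $G$-invariant by Corollary
\ref{cor:meager}. It contains $p$, because the realizations of $\pi(p)$ are
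within distance $4$ of $a$.

Suppose that $f\colon Y_{M}\to2^{\omega}$ witnesses smoothness. By Corollary
\ref{cor:meager}, the Borel map $f\circ\pi\colon Z'\to2^{\omega}$ is constant on
$G$-orbits, and all its fibers are meager in $Z$. By Lemma
\ref{lem:minimal}(2), one of its fibers is comeager. This contradicts the Baire
category theorem.
\end{proof}

\begin{rem}
Corollary \ref{cor:meager} also gives Newelski's theorem on diameters, in any
language. If a class $C=[a]_{L}$ of infinite diameter were type-definable, then
$\pi^{-1}(C_{M})$ would be a non-empty closed invariant subset of $Z$. It would
thus be all of $Z$, although it is meager.
\end{rem}

\section{The general case}\label{sec:general}

For Main Theorem B we restrict the same type $p$ to a suitable model.

\begin{thm}
Main Theorem B is true.
\end{thm}

\begin{proof}
Choose $a\in Y$ whose class has infinite diameter, and take $Z$ and $p$ from
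Proposition \ref{prop:key}. For each formula $\theta\in p$ and each $n<\omega$,
that proposition, applied to $U=[\theta]\cap Z$, gives $g_{\theta,n}\in G$ with
\[
\theta\in g_{\theta,n}p\qquad\text{and}\qquad d(a,g_{\theta,n}a)>n.
\]
By the L\"owenheim--Skolem theorem, there is a chain
$M_{0}\subseteq M_{1}\subseteq\cdots$ of models of size $|T|+|\alpha|$ such that
$M_{k+1}$ contains $g_{\theta,n}M_{k}$ and $g_{\theta,n}^{-1}M_{k}$ for all
$\theta\in p\res M_{k}$ and $n<\omega$. Put
\[
M=\bigcup_{k}M_{k},\qquad\Gamma=\{\gamma\in G:\gamma M=M\},\qquad x=p\res M.
\]
Then $g_{\theta,n}\in\Gamma$ whenever $\theta\in x$. The group $\Gamma$ acts by
homeomorphisms on the strong Choquet space $Y_{M}$, which has a basis of clopen
sets. For $\gamma\in\Gamma$ we have $\gamma x=(\gamma p)\res M$, so by Lemma
\ref{lem:anchor} every realization of $\gamma x$ is within distance $4$ of
$\gamma a$. In particular $x\in Y_{M}$, and
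\[
d_{M}(\gamma x,\gamma'x)\ge d(\gamma a,\gamma'a)-8
\qquad\text{for all }\gamma,\gamma'\in\Gamma.
\]

We apply Lemma \ref{lem:tree} to $X=Y_{M}$ and
$R_{n}=\{(r,r')\in X^{2}: d_{M}(r,r')\le n\}$. To check $(*)$, let $U$, $F$ and
$n$ be given. Choose $\theta\in x$ with $[\theta]\cap X\subseteq U$, and choose
$m<\omega$ with $d(\delta a,\delta'a)\le m$ for all $\delta,\delta'\in F$. Let
$\gamma=g_{\theta,n+m+8}$. Then $\gamma x\in U$, and for $\delta,\delta'\in F$ we
have
\[
d_{M}(\delta x,\delta'\gamma x)\ge d(\delta a,\delta'\gamma a)-8
\ge d(\delta'a,\delta'\gamma a)-m-8=d(a,\gamma a)-m-8>n.
\]
So the lemma applies. Since $\bigcup_{n}R_{n}$ is the restriction of
$\equiv_{L}^{M}$ to $Y_{M}$, the resulting sets $\Phi(y)$ satisfy (1) and (2).
The last assertion follows from (2), because $\EZ$ has $2^{\aleph_{0}}$ classes.
\end{proof}

\end{document}
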